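\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Where a topologically slice knot is smoothly slice]{The 4-manifolds in which a topologically slice knot is smoothly slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\begin{abstract}
We prove that every non-empty upward closed subset of $\Z_{\geq 0}^2$ is, for some topologically slice knot $K$, the set of pairs $(a,b)$ such that $K$ bounds a smooth null-homologous disk in punctured $a\CP\#b\CPb$. For these knots, the same set lists the Betti numbers $(b^+,b^-)$ of all 4-manifolds with trivial mod 2 first homology which contain such a disk. It also lists the possible numbers of positive and negative double points of an immersed disk in the 4-ball.
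\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in $S^3$ is {\it H-slice} in a closed oriented smooth 4-manifold $X$ if it bounds a smooth disk in $X^\circ=X\setminus\operatorname{int}B^4$ whose class in $H_2(X^\circ,\partial X^\circ;\Z)$ is zero. Many smooth slicing obstructions remain valid when $B^4$ is replaced with a definite 4-manifold of the appropriate sign. This observation underlies the bipolar filtration of topologically slice knots \cite{CHH,cha-kim}. Sato \cite{sato} found topologically slice knots which are H-slice in no definite 4-manifold of either sign. One is led to ask which collections of 4-manifolds a topologically slice knot can be H-slice in.

Kjuchukova, Miller, Ray and Sakall{\i} \cite[Problem 1.9]{KMRS} asked for a characterization of the sets
$$
\{(a,b)\in\Z_{\geq0}^2 \mid K \text{ is H-slice in } a\CP\#b\CPb\}
$$
as $K$ ranges over all knots. Such a set is non-empty, and it is {\it upward closed}: together with $(a,b)$ it contains $(a+1,b)$ and $(a,b+1)$. We show that there is no other restriction, even for topologically slice knots.

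\begin{thm}\label{main}
Let $\cS\subset\Z_{\geq0}^2$ be non-empty and upward closed. There is a topologically slice knot $K$ such that the following are equivalent for all $a,b\geq0$.
\begin{enumerate}
\item $(a,b)\in\cS$.
\item $K$ becomes smoothly slice after changing at most $a$ positive crossings and at most $b$ negative crossings.
\item $K$ bounds a self-transverse immersed disk in $B^4$ with $a$ positive and $b$ negative double points.
\item $K$ is H-slice in $a\CP\#b\CPb$.
\item $K$ is H-slice in some $X$ with $H_1(X;\Z/2)=0$, $b^+(X)=a$ and $b^-(X)=b$.
\end{enumerate}
\end{thm}

For manifolds with $H_1(X;\Z/2)=0$, the set $\{a\geq1,\ b\geq1\}$ recovers the phenomenon found by Sato. The set $\{a\geq n,\ b\geq n\}$ gives a knot which cannot be sliced until both $b^+$ and $b^-$ reach $n$. Earlier smooth obstructions in indefinite manifolds, such as those of \cite{MMP,KMT}, use a spin structure or a non-vanishing gauge theoretic invariant of the ambient manifold.

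Let $u_{\CP}(K)$ be the least $a$ such that $K$ is H-slice in $a\CP$, or $\infty$ if there is none, and define $u_{\CPb}(K)$ similarly. Sums of twist knots for which both numbers are finite and large are given in \cite{KMRS}. That paper asks for topologically slice examples, and for knots with prescribed values \cite[Problem 1.6]{KMRS}. Either number vanishes only for slice knots, so the following answers both questions.

\begin{cor}\label{cor1}
For any $m,n\in\{1,2,\ldots,\infty\}$, there is a topologically slice knot with $u_{\CP}=m$ and $u_{\CPb}=n$.
\end{cor}

Theorem \ref{main} also determines the possible values of Gompf's {\it kinkiness} \cite{gompf}. Among immersed disks in $B^4$ bounded by $K$, let $k_+(K)$, $k_-(K)$ and $c_4(K)$ be the least numbers of positive double points, of negative double points, and of all double points. Clearly $c_4\geq k_++k_-$. Gompf realized $(k_+,k_-)=(0,n)$ by topologically slice knots, and Sato made both entries arbitrarily large. Miller \cite{miller} and Livingston \cite{livingston} used Casson--Gordon invariants to find knots with $k_\pm=0$ and large 4-genus $g_4$. Livingston \cite[Section 4]{livingston} asked whether $c_4$ is unbounded on topologically slice knots with $k_\pm=0$.

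\begin{cor}\label{cor2}
For any $p,n\geq0$ and $c\geq p+n$, there is a topologically slice knot with $(k_+,k_-,c_4)=(p,n,c)$. For any $g\geq0$, there is a topologically slice $0$-bipolar knot with $k_\pm=0$ and $g_4=c_4=g$.
\end{cor}

The second statement also settles the case $h=0$ of a question of Cha, Miller and Powell \cite[Question 1.4]{CMP} on $h$-bipolar knots.

The proof of Theorem \ref{main} has two parts. Our knot has distinguished negative crossings, each of which carries a summand of the Alexander module. At most $b^-(X)$ of these summands can die in the exterior of a disk, however large $b^+(X)$ is. The knot also has distinguished positive crossings, which are tied to the negative ones according to the Young diagram complementary to $\cS$. When a summand survives, each positive crossing tied to it produces many disjoint knot traces in metabelian covers, and this forces $b^+(X)$ to be large.

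The only gauge theory we use is the recent inequality of Daemi, Liu and Miller Eismeier \cite{DLM} for Fr{\o}yshov's invariant $q_3$. Passing to covers of unbounded degree is an idea of Casson and Gordon \cite{casson-gordon}, and comparing the rank of a module with $b_2$ goes back to Gilmer \cite{gilmer}. Our signed version of that comparison is close to the use of the real Blanchfield form by Borodzik and Friedl \cite{borodzik-friedl}. Definite cobordisms from covers of satellites to surgeries on their companions were used in \cite{hedden-kirk,HPC}.

\section{Preliminaries}

In this section we turn the $q_3$-inequality into a bound on singular spheres, and we collect the pieces from which the knots are built. Manifolds are smooth and oriented, and 4-manifolds are connected. We write $K^*$ for the mirror of $K$, $S^3_r(K)$ for its $r$-surgery, and $X_r(K)$ for the trace of an integer surgery. For a closed 4-manifold $Z$, put
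$$
h(Z)=\tfrac12\big(\chi(Z)-\sigma(Z)\big),\qquad r_2(Z)=\dim H_1(Z;\Z/2).
$$
The number $h$ is multiplicative under finite covers.

Let $T$ be the right-handed trefoil and $J_m$ its $(m,1)$-cable. By cabling the crossing change which produces $T$, we see that $J_m$ is obtained from the unknot by $(+1)$-surgery on an unknotted curve of linking number zero. In particular, $J_m$ is H-slice in $\CP$.

\subsection{The $q_3$-invariant and knot traces}

Let $\Sigma=-S^3_1(T)$ be the Poincar\'e sphere, oriented as the boundary of the negative definite $E_8$-plumbing.

\begin{thm}[Daemi--Liu--Miller Eismeier, \cite{DLM}]\label{q3}
Let $W$ be a cobordism from $Y$ to $Y'$, where $Y$ and $Y'$ are integer homology spheres and $H_1(W;\Z)$ has no $2$-torsion. Then
$$
-b^+(W)\leq q_3(Y')-q_3(Y)\leq b^-(W).
$$
Moreover, $q_3(\#^s\Sigma)=s$ for all $s\geq0$.
\end{thm}

We need only one consequence: if $\partial Q=\#^sS^3_1(T)$ and $H_1(Q;\Z/2)=0$, then $b^+(Q)\geq s$.

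\begin{lem}\label{traces}
Let $m\geq2$. Suppose that a closed 4-manifold $Z$ contains $s$ disjoint copies of $X_m(J_m)$, and that their exterior $Q$ has $H_1(Q;\Z/2)=0$. Then $s\leq b^-(Z)$.
\end{lem}

\begin{proof}
By \cite{gordon}, $S^3_m(J_m)$ is the connected sum of $S^3_{1/m}(T)$ and a lens space. The first summand is surgery on the $1$-framed knot $T$ together with a chain of $m-1$ unknots with framing $2$. The second is surgery on a positive definite chain of unknots. The whole link has positive definite linking matrix, of size $l$ say. Attach a $0$-framed 2-handle along a meridian of each component other than $T$. This gives a cobordism from $S^3_m(J_m)$ to $S^3_1(T)$. Its $l-1$ handles lower the signature from $l$ to $1$, so it is negative definite.

The traces are positive definite and are bounded by rational homology spheres, so $b^+(-Q)=b^-(Z)$. Glue the above cobordism to each boundary component of $-Q$, and drill out $s-1$ arcs to make the boundary connected. The result is bounded by $\#^sS^3_1(T)$, has trivial mod $2$ first homology, and has $b^+=b^-(Z)$. Now apply Theorem \ref{q3}.
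\end{proof}

\subsection{Systems of singular spheres}

A {\it $J$-system} in a 4-manifold is a finite family of 2-spheres which are generically immersed away from finitely many points, called {\it vertices}. In a small ball about a vertex, the union of the spheres is required to be the cone on some $0$-framed parallel copies of the knot $J$. We call the cone on one copy a {\it sheet}. When these balls are removed, each sphere becomes an immersed planar surface, which has a normal Euler number relative to the $0$-framings.

The system has {\it complexity at most $k$} if each vertex has at most $k$ sheets, and each sphere has at most $k$ sheets, passes through double points at most $k$ times, and has Euler number in $[-k,k]$. This property is inherited by subfamilies and by the family of all lifts to a finite cover.

The system is {\it triangular of depth $d$} if we can assign to each sphere $F$ a vertex $v(F)$ and a height in $\{0,\ldots,d\}$ so that
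\begin{itemize}
\item $F$ has exactly one sheet at $v(F)$, and
\item if $F$ passes through $v(F')$ with $F'\neq F$, then $F'$ has smaller height than $F$.
\end{itemize}
The vertices $v(F)$ are then distinct. There may be other vertices as well.

\begin{prop}\label{spheres}
For any $k$ and $d$ there is an integer $m(k,d)\geq2$ with the following property. Let $m\geq m(k,d)$, and let $Z$ be a closed 4-manifold containing a $J_m$-system of $s$ spheres which has complexity at most $k$ and is triangular of depth $d$. Then
$$
s\leq h(Z)+r_2(Z).
$$
\end{prop}

\begin{proof}
Do surgery on loops which miss the spheres and form a basis of $H_1(Z;\Z/2)$. The new manifold has trivial mod $2$ first homology, and its $b^-$ is $h(Z)+r_2(Z)-1$. From now on we change it only by connected sums with $\CP$, which preserve both facts.

At each vertex which is not of the form $v(F)$, replace the ball with a punctured $\CP$. Replace the sheets with disjoint parallel copies of a null-homologous disk for $J_m$. This changes neither the Euler numbers nor the double points. Now remove the balls about the vertices $v(F)$, and let $F^\circ$ be the planar surface which remains of $F$.

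By induction on the height, we define an abstract disk $D_F$. Start with a copy of $F^\circ$. For each of its boundary circles lying at a vertex $v(F')\neq v(F)$, take a new copy of $D_{F'}$, and join its boundary to that circle by an annulus. The one remaining boundary circle lies at $v(F)$. The disk $D_F$ is made of at most $(k+1)^d$ planar pieces. Since a vertex has at most $k$ sheets, each $F^\circ$ is used at most $(k+1)^d$ times in all the disks together.

Realize the copies of each $F^\circ$ as normal push-offs whose boundary circles are distinct $0$-framed parallels. We can arrange that any two of the corresponding normal sections meet in at most $k$ points. At a given vertex, the boundary circles are of the form $J_m\times\{z\}$ in a $0$-framed neighborhood $J_m\times D^2$. All but one of the points $z$ are matched in pairs. Join each pair by an arc in $D^2$, so that the arcs are disjoint and miss the unmatched point. Use the products of $J_m$ with these arcs as the annuli, and cone off the unmatched circle in the ball.

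After rounding corners, we have $s$ immersed spheres. Each has one cone point, which has link $J_m$ and lies on no other sphere. The annuli contribute no double points and no Euler number. Hence the number of double points on each sphere and its homological self-intersection are bounded in terms of $k$ and $d$ alone.

Blow up every double point using $\CP$. Each blow-up raises a self-intersection by at most $4$. The spheres become disjoint and embedded, and their self-intersections are less than a number $m(k,d)$ depending only on $k$ and $d$. Blow up smooth points until each self-intersection equals $m$. Regular neighborhoods of the spheres are now copies of $X_m(J_m)$. Each sphere meets some exceptional sphere once, and that exceptional sphere misses the others. So the exterior of the traces has the same first homology as the ambient manifold, and Lemma \ref{traces} applies.
\end{proof}

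Systems of spheres arise from satellite operations. Let $\Delta$ be a disk in a 3-manifold which meets a link transversely in interior points. To {\it tie $J$ along $\Delta$} is to replace the strands through $\Delta\times[-1,1]$ with $0$-framed parallels of a knotted arc of type $J$. Equivalently, we {\it infect} along $\partial\Delta$: we replace a neighborhood of $\partial\Delta$ with the exterior of $J$, so that the meridian of $J$ becomes the longitude of $\partial\Delta$.

\begin{lem}\label{cone}
Let $c$ be a framed link of null-homotopic curves in a 3-manifold $Y$, and let $c_J$ be obtained by tying $J$ along some disjoint disks. Then the trace of surgery on $c_J$ contains a $J$-system with one sphere for each component of $c$, one vertex for each disk, and one sheet for each point where $c$ meets a disk. Its complexity is bounded independently of $J$. In a covering space, the lifted spheres and vertices are incident in the same way as the lifts of $c$ and of the disks.
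\end{lem}

\begin{proof}
Place $c_J$ in $Y\times\{1\}$ and $c$ in $Y\times\{1/2\}$. Join them by a product outside the 4-balls $\Delta\times[-1,1]\times[1/2,1]$. In the boundary of such a ball we see $0$-framed parallels of $J$, and we cone them off. Add the cores of the 2-handles, and add generically immersed disks for $c$ in $Y\times[0,1/2]$, chosen independently of $J$.
\end{proof}

\subsection{Metabelian covers}

Let $A$ be a $\Z[t^{\pm1}]$-module which is finitely generated as an abelian group; we allow $A=0$. Let $Z$ be a closed 4-manifold with $r_2(Z)=1$ and with a surjection $\pi_1(Z)\to A\rtimes\Z$. Fix $e\geq0$. For each multiple $q$ of the order of $t$ on $A/2^eA$, let $Z_q$ be the regular cover of $Z$ with group
$$
G_q=(A/2^eA)\rtimes\Z/q.
$$
Once one lift of a disk in $Z$ is chosen, all its lifts are indexed by $G_q$. The image of the index in $\Z/q$ is the {\it level} of the lift. We use the same word in infinite cyclic covers.

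\begin{lem}\label{density}
Let $m\geq m(k,d)$. Suppose that for infinitely many $q$, the cover $Z_q$ contains a $J_m$-system of at least $\delta|G_q|$ spheres which has complexity at most $k$ and is triangular of depth $d$. Then $\delta\leq h(Z)$.
\end{lem}

\begin{proof}
Let $H$ be the mod $2$ first homology of the infinite cyclic cover of $Z$. It is finitely generated over $(\Z/2)[t^{\pm1}]$. Since $r_2(Z)=1$, the Wang sequence shows that $t-1$ is surjective on $H$, so $H$ is finite. By the Wang sequence again, the $q$-fold cyclic cover has $r_2\leq1+\dim H$.

The manifold $Z_q$ is obtained from this cyclic cover by a tower of double covers whose length does not depend on $q$. By the Gysin sequence, a double cover at most doubles $r_2$. Thus $r_2(Z_q)$ is bounded. Proposition \ref{spheres} gives $\delta|G_q|\leq|G_q|h(Z)+r_2(Z_q)$, and we let $q$ tend to infinity.
\end{proof}

\subsection{Crossing disks and the knot $8_{20}$}

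Let $U$ be the unknot. A {\it crossing disk} is an embedded disk meeting $U$ transversely in two points of opposite sign. We regard it as two small meridian disks of $U$ joined by a band. Surgery on its boundary with coefficient $+1$ turns a negative crossing into a positive one, and surgery with coefficient $-1$ does the opposite. A lift of the boundary to a covering space runs once along each of two lifts of the band, and their levels differ by one.

A crossing disk is {\it trivial} if its band is short, untwisted and parallel to $U$. Its boundary then also bounds a nearby disk which misses $U$. A {\it transverse disk} of a band is a small disk whose interior meets the band in one cocore. Its boundary is a {\it meridian} of the band.

Put $\Lambda=\Q[t^{\pm1}]$ and $\Phi=t-1+t^{-1}$. For a space with a homomorphism from its fundamental group onto $\Z$, write $\cA(\cdot)=H_1(\cdot\,;\Lambda)$. The knot $8_{20}$ is ribbon and fibered, has unknotting number one, and has Alexander polynomial $\Phi^2$ \cite{knotinfo}. So there is a crossing disk $D'$, with band $B'$, such that $(-1)$-surgery on $\partial D'$ turns $U$ into $8_{20}$ or its mirror. We call this knot $R$. Let $\alpha$ be a meridian of $B'$.

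\begin{lem}\label{820}
The class of $\alpha$ generates $\cA(S^3_0(R))\cong\Lambda/\Phi^2$. Furthermore, there is a disk $\Delta''$ which misses $U$, meets $D'$ only in cocores of $B'$ lying in its interior, and has the following properties.
\begin{enumerate}
\item The curve $\partial\Delta''$ is null-homotopic in the exterior of $R$.
\item In the infinite cyclic cover of $S^3\setminus U$, consider the lifts of $\Delta''$ which meet a given lift of $\partial D'$. The one of highest level meets it exactly once.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the exterior of $U\cup D'$, let $\pi$ be the group of $R$, and let $\varphi\colon\pi\to\Z$ be the abelianization. The exteriors of $U$ and $R$ are each obtained from $H$ by attaching a 2-handle, and for $U$ the attaching circle is $\alpha$. Hence $\pi_1(H)\to\pi$ is onto, and killing $\alpha$ makes $\pi$ cyclic. So $\ker\varphi$ is the normal closure of $\alpha$, which gives the first assertion.

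Since $R$ is fibered, $\ker\varphi$ is finitely generated. It is therefore generated by finitely many conjugates $\gamma\alpha\gamma^{-1}$. Choose $\gamma_0$ with $\varphi(\gamma_0)$ smaller than all of these $\varphi(\gamma)$, and express $\gamma_0\alpha\gamma_0^{-1}$ in the generators. We obtain a relation
$$
\prod_{\nu=0}^l\gamma_\nu\alpha^{\pm1}\gamma_\nu^{-1}=1,\qquad \varphi(\gamma_0)<\varphi(\gamma_\nu)\ \text{ for }\nu\geq1.
$$
Form $\Delta''$ by joining $l+1$ parallel transverse disks of $B'$ to a small base disk, along disjoint strips in $H$ which represent the $\gamma_\nu$. Twist the strips so that $\partial\Delta''$ represents the product above. Then (1) holds. Up to a common shift, a lift of $\partial D'$ meets lifts of $\Delta''$ in the levels $-\varphi(\gamma_\nu)$ and $1-\varphi(\gamma_\nu)$, for $0\leq\nu\leq l$. This gives (2).
\end{proof}

We fix $\Delta''$, and an integer $w\geq2$ which bounds the differences between the levels occurring in (2). Finally, we will use the following special case of a theorem on multi-infections, in which the infecting string link is a split union of knotted arcs.

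\begin{thm}[Cochran--Friedl--Teichner, {\cite[Theorem 1.5]{CFT}}]\label{cft}
Let $\eta$ be an unlink in the complement of a slice knot, and suppose that each component of $\eta$ is null-homotopic in that complement. Then infection along the components of $\eta$ by arbitrary knots produces a topologically slice knot.
\end{thm}

\section{Proof of the main theorem}

In this section we construct the knot $K$, and then prove Theorem \ref{main} and its corollaries. Given $\cS$, let $p$ and $n$ be the least first and the least second coordinate of its elements, and put
$$
P=\min\{a\mid(a,n)\in\cS\},\qquad N=\min\{b\mid(p,b)\in\cS\}.
$$
A {\it cell} is a pair $(i,j)$ with $p<i\leq P$, $n<j\leq N$ and $(i-1,j-1)\notin\cS$. Let $f$ be the sum of $p+n$ and the number of cells.

We first define an auxiliary knot $J'$. Put $m_0=m(2,0)$ and $\kappa=2(N+f)$. Take an unknot with $\kappa$ trivial crossing disks lying in disjoint balls. Tie $J_{m_0}^*$ along a transverse disk of each band, and do $(-1)$-surgery on the boundaries of the crossing disks. The resulting knot $J'$ is a sum of Whitehead doubles. It is obtained from the unknot by infections along null-homologous curves, so its Alexander polynomial is $1$, and it is topologically slice \cite{FQ}.

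Now take $P+N$ disjoint balls, each meeting $U$ in an unknotted arc. In the first $P$ balls place trivial crossing disks, with bands $B_i$ and boundaries $c_i$. In the others place copies of $D'$, with bands $B'_j$ and boundaries $c'_j$. Give the $c_i$ framing $+1$ and the $c'_j$ framing $-1$. Surgery on all these curves turns $U$ into $R_N=\#^NR$.

Choose the following pairwise disjoint disks in the complement of $U$.
\begin{itemize}
\item For $i\leq p$, a transverse disk $\Delta_i$ of $B_i$.
\item For $j\leq n$, a transverse disk $\Delta'_j$ of $B'_j$ and a copy $\Delta''_j$ of $\Delta''$, both in the ball containing $c'_j$.
\item For each cell $(i,j)$, a disk $\Delta_{ij}$ defined as follows. Take a thin neighborhood of an arc from $B_i$ to $B'_j$. These neighborhoods are disjoint, and each meets the rest of the configuration only in a short piece of $B_i$ and a short piece of $B'_j$. Identify its interior with $\mathbb{R}^3$ so that the two pieces run along the $x$-axis and the line $\{x=0,\ y=1\}$ respectively, and put
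$$
\Delta_{ij}=\{(x,y,z)\mid y=2-x^2,\ y\geq-1,\ |z|\leq1\}.
$$
\end{itemize}
The disk $\Delta_{ij}$ misses $B'_j$ and meets $B_i$ in two cocores. The loop which runs from one cocore to the other in $B_i$ and returns in $\Delta_{ij}$ is a meridian of $B'_j$. If $B'_j$ is erased, then translation in the negative $y$-direction moves $\Delta_{ij}$ off $B_i$, and $\partial\Delta_{ij}$ does not touch $B_i$ during this motion. Note that each of the chosen disks meets only one band.

Tie $J'$ along the disks $\Delta'_j$, and tie $J_m$ along the $f$ disks $\Delta_i$, $\Delta''_j$ and $\Delta_{ij}$. Then do surgery on all the $c_i$ and $c'_j$. We define $K$ to be the image of $U$. The crossing disks miss the boundaries of the chosen disks, so the two operations can be done in either order. Thus $K$ is also obtained from $R_N$ by infection along an unlink of null-homologous curves.

It remains to choose $m$. Fix a power $L$ of $2$ with $L>w(P+n+1)$. Let $M_0$ be the result of $0$-surgery on $U$ and surgery on the $c'_j$ with $j>n$, so that $M_0=S^3_0(\#^{N-n}R)$. The curves
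\begin{equation}\label{link}
c_1,\ldots,c_P,\ c'_1,\ldots,c'_n,
\end{equation}
with $J'$ tied along the $\Delta'_j$, are null-homotopic in $M_0$. Apply Lemma \ref{cone} to this link and the disks $\Delta_i$, $\Delta''_j$, $\Delta_{ij}$, and let $k$ be the resulting bound on the complexity. We take $m=m(k,L^2)$.

\begin{lem}\label{upper}
The knot $K$ is topologically slice. If $(a,b)\in\cS$, then $K$ satisfies condition {\rm(2)} of Theorem \ref{main}.
\end{lem}

\begin{proof}
Replacing $J'$ with the unknot does not change the topological concordance class of $K$. So, by Theorem \ref{cft}, it is enough to show that $\partial\Delta_i$, $\partial\Delta_{ij}$ and $\partial\Delta''_j$ are null-homotopic in the exterior of $R_N$. For $\partial\Delta''_j$ this is Lemma \ref{820}. The other curves are products of conjugates of a meridian of $c_i$ and its inverse. After surgery, this meridian is homotopic, up to orientation, to a longitude of $c_i$. The longitude is null-homotopic because the crossing disk is trivial.

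For the second claim we may assume $a\leq P$ and $b\leq N$, since the pair $(\min(a,P),\min(b,N))$ also lies in $\cS$. Erase $c_1,\ldots,c_a$ and $c'_1,\ldots,c'_b$. This changes $a$ positive and $b$ negative crossings of $K$. Since $a\geq p$ and $b\geq n$, nothing passes through $\Delta_i$, $\Delta'_j$ or $\Delta''_j$ any longer. Every cell $(i,j)$ satisfies $i\leq a$ or $j\leq b$, so the infection along $\partial\Delta_{ij}$ also becomes trivial. What remains is the ribbon knot $\#^{N-b}R$.
\end{proof}

From now on, suppose that $K$ is H-slice in $X$, where $H_1(X;\Z/2)=0$, $b^+(X)=a$ and $b^-(X)=b$. Let $W$ be the exterior of the disk and put $M=\partial W=S^3_0(K)$. Then
$$
H_1(W;\Z)\cong\Z\oplus H_1(X;\Z),\qquad\chi(W)=a+b,\qquad\sigma(W)=a-b,
$$
where the summand $\Z$ is generated by a meridian of $K$. As $H_1(X;\Z)$ is finite, $\cA(W)$ is a torsion module.

Infection along null-homologous curves preserves the Alexander module and the Blanchfield form. Hence $\cA(M)$ is the orthogonal sum of $N$ copies of $\Lambda/\Phi^2$, where the $j$-th copy is generated by the class $x_j$ of a meridian of $B'_j$. Let $\iota\colon\cA(M)\to\cA(W)$ be induced by inclusion. Its image lies in the $\Phi$-primary summand $\cA(W)_\Phi$. Define
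$$
A=\operatorname{Im}\Big(H_1(W;\Z[t^{\pm1}])\longrightarrow\cA(W)_\Phi\big/\,\Phi\cdot\iota(\cA(M))\Big),
$$
and let $\bar x_j\in A$ be the image of $x_j$. The module $A$ is finitely generated, has no $\Z$-torsion, and is annihilated by a power of $\Phi$. It is therefore a free abelian group of finite rank. The meridian of $K$ determines a surjection $\rho\colon\pi_1(W)\to A\rtimes\Z$.

\begin{lem}\label{survive}
At most $b$ of the elements $\bar x_1,\ldots,\bar x_N$ are zero.
\end{lem}

\begin{proof}
The homology of $M$ with coefficients in $\Q(t)$ vanishes, and that of $W$ is concentrated in degree two. So $H_2(W;\Q(t))\cong H_2(W,M;\Q(t))$ has dimension $a+b$, and it carries a non-singular intersection form $\lambda$. For $y,y'\in H_2(W,M;\Lambda)$ we have
$$
\lambda(y,y')\equiv\Bl(\partial y,\partial y')\pmod\Lambda,
$$
where we use this rule to fix the sign of the Blanchfield form.

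The manifold $S^3_0(R)$ bounds the union of $S^1\times B^3$ and a $(-1)$-framed 2-handle attached along $\partial D'$. The intersection form of this filling is a symmetric Laurent polynomial which presents the integral Alexander module and has value $-1$ at $t=1$. It thus equals $-\Phi^2$. It follows that $\Bl(x_j,x_j)=-u\bar u/\Phi^2$, where $u\in\Lambda$ is prime to $\Phi$.

Let $I=\{j\mid\bar x_j=0\}$. For $j\in I$ there is $y_j\in H_2(W,M;\Lambda)$ with $\partial y_j\in x_j+\Phi\cA(M)$. The matrix $\big(\Phi^2\lambda(y_j,y_{j'})\big)_{j,j'\in I}$ has entries in $\Lambda$, and modulo $\Phi$ it is $-u\bar u$ times the identity. So it is negative definite at $t=e^{\pi\sqrt{-1}/3}$, and also at a nearby transcendental point $\omega$ of the unit circle. Since $\Phi(\omega)^2>0$, the Hermitian form $\lambda(\omega)$ has at least $|I|$ negative eigenvalues.

The signature of $\lambda(\omega)$ differs from $\sigma(W)$ by the Levine--Tristram signature of $K$ at $\omega$. This vanishes because $K$ is topologically slice. Therefore $\lambda(\omega)$ has exactly $b$ negative eigenvalues.
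\end{proof}

We will close up $W$ in two ways. Suppose that $\partial V=M$, that $\pi_1(M)\to\pi_1(V)$ is onto, and that $H_1(V;\Z)\cong\Z$. Then $\pi_1(W)$ surjects onto $\pi_1(W\cup-V)$, and $r_2(W\cup-V)=1$. By van Kampen's theorem, $\rho$ extends over $W\cup-V$ provided that
\begin{equation}\label{extend}
\ker\big(\cA(M)\to\cA(V)\big)\ \text{ maps to zero in }A\otimes\Q.
\end{equation}

Let $E_l$ be the exterior of the boundary sum of $l$ copies of a ribbon disk for $R$. The map $\pi_1(\partial E_l)\to\pi_1(E_l)$ is onto. The kernel of $\cA(\partial E_l)\to\cA(E_l)$ is $\Phi\cA(\partial E_l)$, because $\Phi\Lambda/\Phi^2$ is the only metabolizer of $\Lambda/\Phi^2$. In both cases below, $V$ is obtained from some $E_l$ by attaching 2-handles along curves which are null-homotopic in $\partial E_l$. Hence $\pi_1(V)=\pi_1(E_l)$, and $\pi_1(M)$ surjects onto it.

\begin{lem}\label{negative}
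If $b<N$, then $\bar x_1=\cdots=\bar x_n=0$.
\end{lem}

\begin{proof}
The exterior of $J_m$ is obtained from a solid torus by $(+1)$-surgery on one null-homotopic curve. The exterior of $J'$ is obtained from a solid torus by $(-1)$-surgery on $\kappa$ null-homotopic curves. Since $M$ is obtained from $S^3_0(R_N)=\partial E_N$ by infections, it bounds a manifold $V$ built from $E_N$ with $f$ handles of framing $+1$ and $n\kappa$ handles of framing $-1$. The attaching curves have pairwise linking numbers zero. The kernel in (\ref{extend}) is $\Phi\cA(M)$, so $\rho$ extends over $Z=W\cup-V$. We have
$$
h(Z)=\tfrac12\big((a+b+f+n\kappa)-(a-b-f+n\kappa)\big)=b+f.
$$

Suppose that $\bar x_j\neq0$ for some $j\leq n$, and choose $e$ with $\bar x_j\notin2^eA$. Consider the $\kappa$ attaching curves in the solid torus about $\partial\Delta'_j$. Before $J_{m_0}^*$ is tied into them, they bound disjoint embedded disks in that solid torus. So Lemma \ref{cone} gives a $J_{m_0}$-system of $\kappa$ spheres in $-V$. It has no double points, each sphere has Euler number $1$, and each sphere has two sheets at a vertex of its own. Its complexity is at most $2$.

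A path on such a sphere from one sheet to the other goes once around the solid torus. Hence, in $Z_q$, the lifts of the sphere and of its vertex form closed chains, in which consecutive spheres share a vertex. The length of a chain is the order of $\bar x_j$ in $A/2^eA$, which is even. Keep every second sphere in each chain. These $\kappa|G_q|/2$ spheres have no vertices in common, and each has one sheet at each of two vertices. They form a triangular system of depth $0$. Lemma \ref{density} gives $N+f=\kappa/2\leq b+f$, contrary to the assumption.
\end{proof}

\begin{lem}\label{positive}
We have $a\geq p$. Moreover, if $\bar x_1=\cdots=\bar x_n=0$ and $(l,j)$ is a cell with $\bar x_j\neq0$, then $a\geq l$.
\end{lem}

\begin{proof}
Let $V$ be obtained from $E_{N-n}$ by attaching 2-handles along the link (\ref{link}) in $M_0$, with $J'$ and $J_m$ tied in. Then $\partial V=M$, $\chi(V)=P+n$ and $\sigma(V)=P-n$. This time we put $Z=V\cup-W$, so that
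$$
h(Z)=a+n.
$$
By construction, $V$ contains a $J_m$-system of complexity at most $k$, with one sphere for each curve in (\ref{link}).

We prove the two claims together. For the first, put $l=p$ and use the cyclic covers of $Z$; that is, replace $A$ with $0$. For the second, the kernel in (\ref{extend}) is generated by $\Phi\cA(M)$ and $x_1,\ldots,x_n$, so $\rho$ extends over $Z$. In this case choose $e$ so that the order of $\bar x_j$ in $A/2^eA$ is divisible by $L$. In both cases let $q$ be divisible by $L$.

To each of the $n+l$ curves $c'_1,\ldots,c'_n,c_1,\ldots,c_l$ we associate one disk. For $c'_{j'}$ it is $\Delta''_{j'}$. For $c_i$ it is $\Delta_i$ if $i\leq p$, and $\Delta_{ij}$ if $p<i\leq l$. In the last case $(i,j)$ is a cell because $\cS$ is upward closed. For each of these curves we will select at least $(1-w/L)|G_q|$ lifts $F$ of its sphere, and take the vertices $v(F)$ among the lifts of its disk. Each disk meets only one curve, so triangularity can be checked for one curve at a time. Let $\ell(v)\in\{0,\ldots,L-1\}$ denote the level of a lift $v$ modulo $L$.

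Suppose first that the disk is $\Delta_i$ or $\Delta''_{j'}$. A lifted sphere $F$ has one sheet at a distinguished lift $v(F)$ of the disk, and its other sheets at lifts of this disk lie between $1$ and $w$ levels lower. For $\Delta_i$ this is immediate, and for $\Delta''_{j'}$ it is Lemma \ref{820}. The map $F\mapsto v(F)$ is $G_q$-equivariant, hence bijective. Select the spheres with $\ell(v(F))\geq w$, and give them height $\ell(v(F))$. This family is triangular and has $(1-w/L)|G_q|$ members.

Suppose next that the disk is $\Delta_{ij}$. Each lift of $B_i$ passes first through a lift $v$ of $\Delta_{ij}$ and then through a lift $s(v)$. This defines a permutation $s$ of the lifts of $\Delta_{ij}$, namely the monodromy along a meridian of $B'_j$. So $s$ preserves levels, and the length of each of its cycles is the order of $\bar x_j$ in $A/2^eA$. We can therefore choose numbers $\theta(v)\in\{0,\ldots,L-1\}$ with $\theta(s(v))\equiv\theta(v)+1\pmod L$.

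A lift of $c_i$ runs along two lifts of $B_i$ in consecutive levels. Thus a lifted sphere $F$ has four sheets at lifts of $\Delta_{ij}$: one at some $v(F)$, one at $s^{-1}(v(F))$, and two at lifts one level lower. Again $F\mapsto v(F)$ is bijective. Select the spheres for which $\ell(v(F))$ and $\theta(v(F))$ are both non-zero, and give them height
$$
L\cdot\ell(v(F))+\theta(v(F)).
$$
The function $L\ell+\theta$ is smaller at the other three sheets than at $v(F)$. So this family is triangular, and it has at least $(1-2/L)|G_q|$ members.

Altogether we have a triangular system of depth $L^2$ with at least $(1-w/L)(n+l)|G_q|$ spheres. By Lemma \ref{density},
$$
(1-w/L)(n+l)\leq a+n.
$$
Since $w(n+l)<L$, this gives $a>l-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, $K$ is topologically slice and (1) implies (2). The trace of the crossing changes, with local kinks added if necessary, shows that (2) implies (3). Blowing up positive double points with $\CP$ and negative ones with $\CPb$ gives a null-homologous embedded disk, so (3) implies (4). Clearly (4) implies (5).

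Assume (5), and suppose that $(a,b)\notin\cS$. By Lemma \ref{positive} we have $a\geq p$. Since $(p,N)\in\cS$, it follows that $b<N$. Lemma \ref{negative} now gives $\bar x_1=\cdots=\bar x_n=0$, and so $b\geq n$ by Lemma \ref{survive}. Since $(P,n)\in\cS$, it follows that $a<P$.

By Lemma \ref{survive} again, there is $j$ with $n<j\leq b+1$ and $\bar x_j\neq0$. As $j-1\leq b$, we have $(a,j-1)\notin\cS$, so $(a+1,j)$ is a cell. Then Lemma \ref{positive} gives $a\geq a+1$, which is absurd. Hence (5) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{main} to the smallest upward closed set containing $(m,0)$, $(0,n)$ and $(1,1)$, where a pair with an infinite entry is omitted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For the first statement, take $\cS=\{a\geq p,\ b\geq n,\ a+b\geq c\}$.

For the second, take $\cS=\{\max(a,b)\geq g\}$. Then $k_\pm(K)=0$ and $g_4(K)\leq c_4(K)=g$. The knot can be made slice by changing only positive crossings, and also by changing only negative crossings, so it is $0$-bipolar \cite[Proposition 3.1]{CHH}. A knot with Arf invariant zero is H-slice in the sum of $g_4$ copies of $S^2\times S^2$, by \cite{conway-nagel}; as noted in \cite{KMRS}, the argument there applies in the smooth category. Hence $(g_4(K),g_4(K))\in\cS$, and so $g_4(K)\geq g$.
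\end{proof}

\begin{remark}
Sato's theorem places no condition on $H_1(X)$. We need $H_1(X;\Z/2)=0$ to control $2$-torsion in the covers, and we do not know whether this hypothesis can be removed from Theorem \ref{main}.
\end{remark}

\end{document}
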